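\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EOL}{\textsc{End-of-Line}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\fwd}{\mathsf{forward}}
\newcommand{\inw}{\mathsf{inward}}
\newcommand{\back}{\mathsf{back}}
\newcommand{\home}{\mathsf{home}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\title{On Near-Tightness of the $1-1/m$ Approximation\\ for Nash Equilibria of $m$-Player Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(1-1/m)$-approximate Nash equilibrium of an $m$-player normal-form game can be computed in polynomial time. For large $m$, later work has improved only the constant in front of $1/m$. We show that at most a logarithmic factor is left to gain. Assuming the Exponential Time Hypothesis for PPAD, there is an absolute constant $C$ such that, for every large fixed $m$, finding a $(1-C\ln m/m)$-approximate Nash equilibrium of a win-lose game with $N$ actions per player requires time $N^{\log N/(\log\log N)^{O(1)}}$. The best error achievable in polynomial time is therefore $1-m^{-1+o(1)}$. The time bound nearly matches the known algorithm for arbitrarily small constant error. The reduction starts directly from \EOL{} and uses no PCP theorem.
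\end{abstract}

\section{Introduction}

Every finite game has a Nash equilibrium \cite{Nash}, but finding one is PPAD-complete even for two players \cite{DGP,CDT}. One therefore looks for an $\epsilon$-approximate equilibrium, in which no player can gain more than $\epsilon$ when payoffs lie in $[0,1]$. For a fixed number of players with $N$ actions each, any constant $\epsilon>0$ is achievable in time $N^{O(\log N)}$ \cite{LMM}. The basic question is which $\epsilon$ are achievable in polynomial time.

For two players, the descent method of Tsaknakis and Spirakis \cite{TS} gives $0.3393$. Refinements give $1/3$ \cite{DFM} and, recently, less than $0.31$ \cite{LL}. Chen, Deng, Huang, Li, and Li \cite{CDHLL} proved that the first two of these bounds are tight for the respective algorithms. Other methods solve their instances easily, and they asked for games that are hard for many algorithms at once. Against \emph{all} algorithms, Rubinstein \cite{Rub} proved a quasi-polynomial lower bound under the Exponential Time Hypothesis for PPAD (PPAD-ETH). It holds for a small unspecified $\epsilon$, far from any known guarantee.

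For $m$ players, a simple best-response construction gives $1-1/m$ \cite{BGR,HRS}. Tang, Ding, and Fang \cite{TDF} recently extended the descent method to reach $1-1.58/m$ for large $m$. On the other side, Deng, Li, Wang, and Zhang \cite{DLWZ} showed under PPAD-ETH that every fixed $\epsilon<1$ is hard for some fixed number of players. Their analysis loses a sampling error of order at least $m^{-1/2}$, so a polynomial gap remained between the two sides.

In this work we close that gap up to a logarithmic factor. Let $\epsilon_m$ be the infimum of the errors achievable in polynomial time for $m$ players. We prove that under PPAD-ETH, for all large $m$,
\[
\epsilon_m\ \ge\ 1-\frac{C\ln m}{m}.
\]
Together with the algorithms above, this gives $1-\epsilon_m=m^{-1+o(1)}$. The result is asymptotic in $m$. Its constants are very large, and it gives no new bound for two players.

In our game, only $O(\log m)$ players can win at once. Yet unless the profile reveals a solution of a given \EOL{} instance, half of the players each have a deviation that wins with probability $1-1/m$. The winners are selected by a filter that removes a constant fraction of the players in each of $O(\log m)$ rounds. The difficulty is that sampling error in one round changes who is left for the next, and these errors compound. We make the outcome of a round one of finitely many symbols, and we let each player submit an answer for every history of symbols. The players left after a given history are then essentially those whose actions lie in a \emph{fixed} set, so errors do not accumulate. This works because the rounds are played on a line, where only a few outcomes are plausible. A vertex of the line has about $n$ bits, while an action may have only about $\sqrt n$. A player therefore shows one row of a polynomial that encodes the vertex, and a second team is paid to expose predictable rows and invalid vertices.

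\medskip\noindent\textbf{Earlier Ideas.}
Filtering the players in rounds is due to Deng et al.\ \cite{DLWZ}. Their reduction is black-box and also covers symmetric games and weak equilibria, which we do not treat. Combining few winners with a sure deviation goes back to support lower bounds \cite{FNS,BGR,HRS}. Our tests are a discrete form of the Brouwer functions of \cite{HPV,Rub}, and our local line follows \cite{Ben,Rub}. Actions of size $\sqrt n$ come from birthday repetition \cite{AIM,BPR}, and our second team extends Alth\"ofer's hide-and-seek game \cite{Alt}. Comparing rows of a symmetric polynomial is standard in secret sharing. We also use the container argument of \cite{KW}, in the manner of \cite{BS}.

Section~\ref{sec:def} fixes notation. Section~\ref{sec:tools} prepares the line, its encoding, and the tests. Section~\ref{sec:game} defines the game, and Section~\ref{sec:hard} proves the lower bound. Section~\ref{sec:disc} lists open problems.

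\section{Definitions and Notations}\label{sec:def}

An $m$-player game with $N$ actions per player is given by its full table of payoffs in $[0,1]$. The \emph{regret} of a player at a mixed profile is the most she can gain by changing her own strategy. The profile is an \emph{$\epsilon$-approximate Nash equilibrium} if every regret is at most $\epsilon$. A game is \emph{win-lose} if all payoffs are $0$ or $1$.

An instance of \EOL{} of size $n$ consists of circuits $S,P:\{0,1\}^r\to\{0,1\}^r$ with $P(0)=0\ne S(0)$. They have fan-in two and $n$ gates in total, counting inputs and outputs. A solution is a string $u$ with $P(S(u))\ne u$, or a string $u\ne0$ with $S(P(u))\ne u$. \emph{PPAD-ETH} \cite{BPR} states that, for some constant $a$, no deterministic algorithm solves \EOL{} in time $2^{O(n/\log^a n)}$.

Throughout, $m$ is a large fixed number and $n$ is large in terms of $m$. The notation $o(1)$ refers to $n\to\infty$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless they carry the subscript $m$.

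We use the Chernoff bounds for a sum $X$ of independent $[0,1]$-valued variables with mean $\mu$:
\[
\Pr[X\le\mu-a]\le e^{-a^2/2\mu},\qquad \Pr[X\ge\mu+a]\le e^{-a^2/(2\mu+a)},\qquad \Pr[X\ge a]\le(e\mu/a)^a .
\]
The last is at most $2^{-a}$ when $a\ge6\mu$. The only other result that the reduction needs is the bivariate testing theorem.

\begin{theorem}[Polishchuk and Spielman \cite{PS}]\label{thm:ps}
Let $I$ be a set of $r$ elements of a field. For $t\in I$, let $f_t$ and $g_t$ be univariate polynomials of degree at most $d$. Suppose that $f_t(t')\ne g_{t'}(t)$ for fewer than $\eta^2r^2$ pairs $(t,t')\in I^2$, and that $r>2\eta r+2d$. Then some $F(X,Y)$ of degree at most $d$ in each variable satisfies $F(t,t')=f_t(t')=g_{t'}(t)$ for all but $2\eta^2r^2$ pairs.
\end{theorem}

\section{Lines, Rows, and Tests}\label{sec:tools}

\subsection{A Line with Local Steps}

We first slow the instance down so that each step changes at most one bit.

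\begin{lemma}\label{lem:line}
From an \EOL{} instance of size $n$ one can compute in polynomial time a set of $\Theta(n)$ cells, a period $3\le L=O(n)$, and, for each counter $c\in\mathbb Z_L$, a cell $\cell(c)$ and a system $\Phi_c$ of constraints. Each constraint involves at most three cells, and all solutions of $\Phi_c$ are $0/1$ assignments.

Let $\Gamma$ be the graph on the pairs $(c,z)$ with $z$ satisfying $\Phi_c$, in which $(c,z)\to(c+1,z')$ is an arc when $z$ and $z'$ agree outside $\cell(c)$. Then all in- and out-degrees are at most one, and a known vertex $\sigma$ has no incoming arc. Call a vertex an \emph{end} if it has no outgoing arc, or if it has no incoming arc and differs from $\sigma$. Every end yields a solution of the instance in polynomial time.
\end{lemma}

\begin{proof}
Take two $r$-bit registers $u$ and $u'$, one cell for each gate, and one idle cell. Consider four straight-line programs.
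\begin{enumerate}[nosep]
\item On input $u$, evaluate the gates of $S$, copy the output to $u'$, and evaluate the gates of $P$ on $u'$.
\item On input $u'$, evaluate the gates of $P$, copy the output to $u$, and evaluate the gates of $S$ on $u$.
\item On input $u'$, copy $u'$ to $u$.
\item On input $u$, copy $u$ to $u'$.
\end{enumerate}
\emph{Stage $j$} of a program is the system saying that the input cells hold bits, the first $j$ assignments of the program hold, and all other cells are $0$. List the stages of program 1 upwards, those of program 2 downwards, those of program 3 upwards, and those of program 4 downwards. This cyclic list is $(\Phi_c)$. Within a program, $\cell(c)$ is the cell of the assignment that is added or removed. Between programs it is the idle cell.

Within a program, that cell is $0$ in one stage and a function of the other cells in the adjacent stage. So the arcs form a perfect matching. At three of the four junctions the two systems have the same solutions. At the junction from program 1 to program 2, a vertex lacks its outgoing arc exactly when $P(S(u))\ne u$. A vertex on the other side lacks its incoming arc exactly when $S(P(u'))\ne u'$. Let $\sigma$ be the vertex of the second kind with $u'=0$.
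\end{proof}

\subsection{Encoding Vertices by Polynomials}

Let $D=\Theta(\sqrt n)$ be the least integer such that there are at most $D(D+1)/2$ cells. Let $\F$ be a prime field of size $k\in[D\log D,\,2D\log D]$, so that $D/k=o(1)$. Fix $H\subset\F$ of size $D$. Identify the cells with the unordered pairs $\{a,b\}$ from $H$, allowing $a=b$, and constrain any unused pairs to be $0$. By interpolation, assignments of field elements to the cells correspond to symmetric polynomials $F(X,Y)$ of degree less than $D$ in each variable.

A \emph{state} is a pair $(c,F)$ of a counter and such a polynomial. It is \emph{valid} if $F$ satisfies $\Phi_c$. Thus the valid states are the vertices of $\Gamma$.

Let $E_c$ be the polynomial that is $1$ on $\cell(c)$ and $0$ on the other cells. The \emph{shifts} between counters $c$ and $c+1$, in either direction, are $0$ and $\pm E_c$. The only shift between $c$ and $c$ is $0$, and other pairs of counters have no shifts. A \emph{variant} of $(c,F)$ is a state $(c',F+\Delta)$, where $\Delta$ is a shift between $c$ and $c'$. A state has seven variants. The valid variants of a valid state are the state itself and its neighbors in $\Gamma$.

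\begin{definition}
A \emph{row} is a triple $(c,t,f)$ of a counter, a \emph{question} $t\in\F$, and a univariate polynomial of degree less than $D$. It is a row \emph{of} the state $(c,F)$ if $f=F(t,\cdot)$. Rows $(c,t,f)$ and $(c',t',f')$ \emph{agree} if $c=c'$ and $f'(t)=f(t')$. They are \emph{linked} if $f'(t)=f(t')+\Delta(t,t')$ for some shift $\Delta$ between $c$ and $c'$.

A \emph{refutation} consists of a counter $c$, a constraint of $\Phi_c$ on cells $\{a_j,b_j\}$, and polynomials $\rho_j$ of degree less than $D$ such that the values $\rho_j(b_j)$ violate the constraint. It \emph{hits} the row $(c,t,f)$ if $f(a_j)=\rho_j(t)$ for every $j$.
\end{definition}

\begin{lemma}\label{lem:rows}
The following statements hold.
\begin{enumerate}[label=(\alph*),nosep]
\item Any two rows of one state agree. Two different states share fewer than $D$ rows.
\item Every invalid state has a refutation that hits all of its rows. Any refutation hits fewer than $D$ rows of any valid state.
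\item Let $\pi$ be a distribution on rows that gives each question probability at most $1/(1000D)$. If two independent samples agree with probability at least $1-10^{-4}$, then the rows of some state have probability at least $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from symmetry and the degree bound. For (b), an invalid state is refuted by a violated constraint together with $\rho_j=F(a_j,\cdot)$. For a valid state with the counter of the refutation, some $\rho_j$ differs from $F(a_j,\cdot)$. These two polynomials coincide at fewer than $D$ questions.

For (c), draw $20D$ rows from $\pi$. By Markov's inequality, some outcome has three properties. At most $10D$ of the rows have a repeated question. At most a $10^{-3}$ fraction of the ordered pairs disagree. A fresh sample disagrees with at most a $10^{-3}$ fraction of the rows on average. Discard the rows with repeated questions. Then $r\ge10D$ rows $f_t$ remain, and both fractions are at most $0.004$.

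Apply Theorem~\ref{thm:ps} with $g_t=f_t$ and $\eta=0.1$ to obtain $F$. Two different polynomials of degree less than $D$ differ on at least $0.9r$ of the $r$ questions. Hence $f_t=F(t,\cdot)=F(\cdot,t)$ for at least $0.95r\ge D$ questions $t$, and so $F$ is symmetric. With probability at least $0.99$, a fresh sample $(c,t,f)$ agrees with half of the remaining rows. It then agrees with at least $0.45r\ge D$ rows of $F$, which forces $f=F(t,\cdot)$. Finally, some counter has probability at least $1-10^{-4}$.
\end{proof}

\subsection{Tests on the Line}

Put $w=10^9$ and $W=3w$. Replace each vertex $v$ of $\Gamma$ by a \emph{segment} of $W$ consecutive \emph{points} $(v,0),\dots,(v,W-1)$, and join the segments along the arcs. Write $p+j$ for the point $j$ steps after $p$. Let $o=(\sigma,0)$, and attach \emph{dummy} points $o-1,o-2,\dots$ before it. The other points are \emph{real}. A point $o+j$ with $j\le20$ is \emph{early}. The extra symbol $\bot$ stands for no point.

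If $q=p+j$ with $|j|\le w$, put $\delta_p(q)=j$ and $d_p(q)=j^2$. For every other $q$, including $\bot$, put $\delta_p(q)=0$ and $d_p(q)=w^2$. There are four types of \emph{tests}:
\[
\fwd_p=\delta_p,\qquad \inw_p=-d_p,\qquad \back_p=-\delta_p,\qquad \home(q)=w^2\cdot\mathbf 1[q=o].
\]
Let $x$ be a distribution on the real points and $\bot$, and write $g(x)$ for the expectation of a function $g$. Let $V=\min_p d_p(x)$, attained at $p^*$. Call $p$ a \emph{center} if $d_p(x)\le V+0.1$.

\begin{definition}
The following tests are \emph{admissible} for $x$:
\begin{itemize}[nosep]
\item $\fwd_p$, if $V\le1001$ and $p$ is a center;
\item $\inw_p$, if $999\le V\le2001$ and $p$ is a center;
\item $\back_p$, if $1999\le V\le3001$ and $p$ is a center that is not early;
\item $\home$, if $V\ge2999$, or if $V\ge1999$ and some center is early.
\end{itemize}
\end{definition}

The ranges overlap because $V$ will only be estimated. The next lemma says that one pair of points beats the average in all admissible tests at once.

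\begin{lemma}\label{lem:tests}
Suppose that no segment of mass at least $0.1$ under $x$ belongs to an end.
\begin{enumerate}[label=(\alph*),nosep]
\item If $V\le3500$, then the points within distance $1000$ of $p^*$ have mass at least $0.99$, and every center is within distance $1$ of $p^*$.
\item There are real points $y_1,y_2$ with $g(y_1)+g(y_2)\ge2g(x)+3$ for every admissible test $g$. Each of them is $o$, or lies in or next to a segment of mass at least $0.1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $V\le3500$. The bound on the mass is Markov's inequality. The points within distance $1000$ of $p^*$ meet at most two segments, so one of these has mass above $0.1$. Its vertex is not an end, so all points used below exist and lie in or next to this segment.

Let $p=p^*+j$ with $|j|\le200$. Within distance $w-200$ of $p^*$ we have $\delta_p=\delta_{p^*}-j$ and $d_p=d_{p^*}-2j\delta_{p^*}+j^2$. Elsewhere these identities err by at most $1000w$, and the mass there is at most $3500/(w-200)^2$. Therefore
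\begin{equation}\label{eq:shift}
\delta_p(x)=\delta_{p^*}(x)-j\pm0.01,\qquad d_p(x)=V-2j\,\delta_{p^*}(x)+j^2\pm0.01 .
\end{equation}
Taking $j=\pm1$ gives $|\delta_{p^*}(x)|\le0.505$. In particular $p^*$ is real, since a dummy point would have $\delta_{p^*}(x)\ge0.99$. Every center has more than half of the mass within distance $100$, so it lies within distance $200$ of $p^*$. Now \eqref{eq:shift} shows that every center $p$ has $|j|\le1$ and $|\delta_p(x)|\le2$. This proves (a).

For (b), write $p^*=o+j^*$, with $j^*=\infty$ if $p^*$ is not on the path from $o$. There are four cases.
\begin{enumerate}
\item $V\le1500$. Take $y_1=y_2=p^*+10$. Only $\fwd_p$ and $\inw_p$ can be admissible. The first is at least $9$ at $y_1$ and at most $2$ at $x$. The second is at least $-121$ at $y_1$, and at most $-999$ at $x$ when it is admissible.
\item $1500<V\le2500$ and $j^*>21$. Take $y_1=y_2=p^*-10$. No center is early, so only $\inw_p$ and $\back_p$ can be admissible. The estimates of case 1 apply.
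\item $2500<V\le3500$ and $j^*\ge w$. Take $y_1=p^*-10$ and $y_2=o$. Only $\back_p$ and $\home$ can be admissible. We have $\back_p(y_1)+\back_p(o)\ge9$ and $\back_p(x)\le2$. We also have $\home(x)\le d_{p^*}(x)\le3500$ and $\home(o)=w^2$.
\item In all other cases take $y_1=y_2=o$. Here $V>1500$, so $\fwd_p$ is not admissible. Since $\home\le w^2-d_o$, we have $\home(x)\le\home(o)-V$. If $\inw_p$ is admissible, then $j^*\le21$, so $\inw_p(o)\ge-484$ while $\inw_p(x)<-1500$. If $\back_p$ is admissible, then $j^*<w$ and $p$ is not early, so $\back_p(o)\ge21$ while $\back_p(x)\le2$. \qedhere
\end{enumerate}
\end{proof}

\section{The Game}\label{sec:game}

Let $G=2w^2$. A \emph{symbol} consists of one of the four test types, a residue modulo $3$, and an integer threshold in $[-G,G+2]$. A \emph{history} is a string of fewer than $R=\lceil(2G+1)\ln m\rceil$ symbols. There are $m^{O(1)}$ histories. A \emph{scale} is a number $\ell\in\{1,\dots,m\}$.

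Fix a small absolute constant $\zeta>0$, and then a large absolute constant $C_0$. Put
\[
K=\lceil C_0\ln m\rceil,\quad \kappa=\lceil32\ln m\rceil,\quad s=2m\cdot\#\{\text{histories}\},\quad B=15sm,\quad \gamma=m^{-m-5}.
\]
The game has $\lceil m/2\rceil$ \emph{runners} and $\lfloor m/2\rfloor$ \emph{trappers}.

\medskip\noindent\textbf{Actions.}
A runner chooses one question $t\in\F$ and fills two \emph{slots} for every pair $(\ell,h)$ of a scale and a history, making $s$ slots in all. A slot holds a row with question $t$ and an index in $\{0,\dots,W-1\}$. The intended meaning of a row of $v$ with index $i$ is the point $(v,i)$.

A \emph{basic trap} consists of at most $\gamma k$ questions and at most $B$ refutations. It \emph{catches} a runner's action if it contains her question, or if one of its refutations hits any of her rows. A \emph{trap of size $j$} is a list of at most $j$ basic traps. We identify it with the set of actions caught by at least one of them. A trapper chooses traps $T_1,\dots,T_m$, where $T_\ell$ has size $m^\ell$.

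\medskip\noindent\textbf{Payoffs.}
The \emph{score} of a trapper is the number of runners caught by her trap $T_\ell$, averaged over $\ell$. She wins if at most $\kappa$ other trappers score at least as much as she does. A runner wins if she belongs to the output of Algorithm~\ref{alg:filter} at more than half of the scales. Winners get $1$ and all other players get $0$.

\begin{algorithm}[ht]
\caption{The filter at scale $\ell$. Ties are broken by a fixed rule.}\label{alg:filter}
Let $A$ be the set of runners caught by no trapper's $T_\ell$, and let $h$ be the empty history. While $|A|>K$, do the following with the two slots at $(\ell,h)$ of each runner in $A$.
\begin{enumerate}[itemsep=2pt]
\item Find a \emph{cluster}: a set $Q\subseteq A$ with $|Q|\ge|A|/3$ whose first rows pairwise agree. If there is none, choose the test $\home$ and go to step 4.
\item Let $c$ be the counter of these rows. A slot with index $i$ and counter $c+j$, where $j\in\{-1,0,1\}$, gets the \emph{coordinate} $jW+i$ if its row is linked to more than half of the first rows of $Q$. Every other slot gets $\bot$. Treating coordinates as points on a line, find the integer $p\in[-w,W+w]$ that minimizes the average of $d_p$ over the $2|A|$ slots. Let $\hat V$ be the minimum.
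\item Choose $\fwd_p$ if $\hat V\le1000$, choose $\inw_p$ if $1000<\hat V\le2000$, choose $\back_p$ if $2000<\hat V\le3000$, and choose $\home$ otherwise. Replace $\back_p$ by $\home$ if $p\le20$ and more than half of the first rows of $Q$ are rows of $\sigma$.
\item Evaluate the test on every slot. The test $\home$ is $w^2$ on a row of $\sigma$ with index $0$, and $0$ otherwise. The other tests use the coordinates. The \emph{value} of a runner is the sum over her two slots. Let $\theta=\lfloor\text{average value in }A\rfloor+2$.
\item Remove from $A$ every runner whose value is below $\theta$. Append to $h$ the symbol made of the test type, $p\bmod3$ (or $0$ for $\home$), and $\theta$.
\end{enumerate}
Output $A$.
\end{algorithm}

\begin{lemma}\label{lem:game}
The filter stops within $R$ rounds. At every pure profile, at most $2K$ players of each team win. After duplicating actions, every player has $N=2^{\Theta_m(\sqrt n\log n)}$ actions, and the payoff table can be computed in time $N^{O(m)}$.
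\end{lemma}

\begin{proof}
Values lie in $[-G,G]$, and a runner who stays exceeds the average by at least $1$. So a round keeps at most a fraction $2G/(2G+1)$ of $A$. Hence $R$ rounds suffice, and every slot that the filter reads exists. Each output has at most $K$ runners, so at most $2K$ runners win. At most $\kappa+1\le 2K$ trappers win, as one sees by considering the winner with the lowest score. A runner's action takes $\Theta_m(D\log k)$ bits, and a trapper's takes $O_m(k+D\log k)$ bits. For fixed $m$, each payoff is computable in time polynomial in $n$.
\end{proof}

\section{A Hard Instance for All Algorithms}\label{sec:hard}

We can now state the main result.

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $m_0$ such that the following holds for every fixed $m\ge m_0$. From an \EOL{} instance of size $n$ one can build, in time $2^{O_m(\sqrt n\log n)}$, an $m$-player win-lose game with $N=2^{\Theta_m(\sqrt n\log n)}$ actions per player. From any $(1-C\ln m/m)$-approximate Nash equilibrium of this game, a solution of the instance can be computed in time polynomial in $N$ and the length of the equilibrium.
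\end{theorem}

The preparation has three parts. First we extract a short list of states from a mixed profile. Then we show that the trappers either have a nearly sure deviation or remove a predictable set of actions. Finally we build a deviation for the runners and bound the probability that the sampled actions are atypical. For the rest of the section, fix a mixed profile.

\subsection{Popular States}

Let $\nu$ be the sum of the runners' mixed strategies. It is a measure on their actions with total mass at most $m$. A question is \emph{heavy} if the actions that use it have measure above $2m/(\gamma k)$, and \emph{light} otherwise. The \emph{weight} of a row with a light question is the expected number of slots that hold it. Other rows have weight $0$. The total weight is at most $sm$, and each question carries weight $O_m(1/k)=o(1/D)$. A state is \emph{popular} if its rows have total weight at least $1$.

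\begin{lemma}\label{lem:popular}
There are fewer than $2sm$ popular states. They can be listed in time polynomial in $N$ and the length of the profile.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rows}(a), the rows shared by two states have weight $o(1)$. So the rows of $2sm$ popular states would have weight $2sm-o(1)>sm$.

At most $2smk$ rows have weight at least $1/(2k)$. A popular state has $k$ rows, so at least half of its weight lies on such rows, and it has at least $D$ of them. Any $D$ rows determine the state. It therefore suffices to try $(2smk)^D\le N^{O_m(1)}$ tuples.
\end{proof}

Let $\cL$ consist of $\sigma$ and all variants of popular states, so that $|\cL|\le B$. Let $T^0$ be the basic trap that contains
\begin{itemize}[nosep]
\item the heavy questions, of which there are at most $\gamma k/2$;
\item the questions at which two states of $\cL$ share a row, of which there are at most $B^2D\le\gamma k/2$;
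\item for each invalid state in $\cL$, a refutation that hits all of its rows.
\end{itemize}
In an action not caught by $T^0$, each row belongs to at most one state $v\in\cL$, and that state is valid. We say that a slot holding this row and the index $i$ \emph{names} the point $(v,i)$. If there is no such state, the slot names $\bot$.

\subsection{The Trappers}

For $1\le\ell\le m+1$, let $T^*_\ell$ be a trap of size $m^\ell$ with the largest measure $\tau_\ell=\nu(T_\ell^*)$. The numbers $\tau_\ell$ are nondecreasing and lie in $[0,m]$, so
\begin{equation}\label{eq:tel}
\frac1m\sum_{\ell=1}^m(\tau_{\ell+1}-\tau_\ell)\le1 .
\end{equation}
Call a trapper's action \emph{diligent} if $\frac1m\sum_{\ell\le m}(\tau_\ell-\nu(T_\ell))\le\kappa$. Let $\lambda$ be the expected number of trappers whose actions are diligent. Put $Y_\ell=T^*_\ell\cup T^0$, and let $U_\ell$ be the union of the traps chosen at scale $\ell$. The set $U_\ell$ is random, while $Y_\ell$ depends only on the mixed profile. Call the scale $\ell$ \emph{good} if $\nu(U_\ell\triangle Y_\ell)\le6(\kappa+1)$.

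\begin{lemma}\label{lem:trap}
The following statements hold.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\lambda<\kappa/e^2$, then any trapper who deviates to $(T_1^*,\dots,T_m^*)$ wins with probability at least $1-1/m$.
\item Whenever some chosen action is diligent, more than half of the scales are good.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix an action $(T_\ell)$ that is not diligent. Let $X$ be the number of runners caught by $T_\ell^*$ but not by $T_\ell$, averaged over $\ell$. Define $X'$ with the roles reversed. Each is a sum of independent $[0,1]$-valued variables, one for each runner, and the difference of the scores is $X-X'$. Since $T_\ell\cup T^*_\ell$ has size $m^{\ell+1}$, inequality \eqref{eq:tel} gives $\mathbb EX'\le1$. Also $\mathbb EX>\kappa$. Hence $X>\kappa/2>X'$ except with probability $e^{-\kappa/8}+2^{-\kappa/2}\le2m^{-4}$.

So with probability at least $1-2m^{-3}$, the deviator outscores every trapper who is not diligent. More than $\kappa$ others are diligent with probability at most $(e\lambda/\kappa)^\kappa\le e^{-\kappa}$.

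(b) Let $(T_\ell)$ be the diligent action. By \eqref{eq:tel}, the nonnegative numbers $\tau_{\ell+1}-\nu(T_\ell)$ have average at most $\kappa+1$. So two thirds of them are at most $3(\kappa+1)$. The union $U_\ell\cup Y_\ell$ is a trap of size $m^{\ell+1}$ and has measure at most $\tau_{\ell+1}$. Each of $U_\ell$ and $Y_\ell$ has measure at least $\nu(T_\ell)$. Thus $\nu(U_\ell\triangle Y_\ell)\le2(\tau_{\ell+1}-\nu(T_\ell))$.
\end{proof}

\subsection{A Deviation for the Runners}

In this subsection assume that no popular state is an end and that $\lambda\ge\kappa/e^2$. Fix a runner $i_0$, and let $\mu$ be the sum of the mixed strategies of the other runners.

For each scale $\ell$ we define \emph{reachable} histories $h$ and sets $\cA_h$ of actions recursively, omitting $\ell$ from the notation. The empty history is reachable, and its set is the complement of $Y_\ell$. Put $M_h=\mu(\cA_h)$, and call a reachable history \emph{live} if $M_h\ge K/2$.

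For a live $h$, draw an action from $\mu$ conditioned on $\cA_h$ and pick one of its two slots at $(\ell,h)$ uniformly. Let $x_h$ be the distribution of what this slot names. A segment of mass at least $0.1$ under $x_h$ belongs to a state whose rows have weight at least $0.2M_h\ge1$. That state is popular, so Lemma~\ref{lem:tests} applies to $x_h$.

For every test $g$ admissible for $x_h$ and every threshold $\theta$, append the corresponding symbol to $h$. Here the residue of a point $(v,i)$ is $i\bmod3$. If the resulting string $h'$ is shorter than $R$, declare it reachable, with
\[
\cA_{h'}=\{a\in\cA_h:\ \text{the names }q_1,q_2\text{ of the slots of $a$ at }(\ell,h)\text{ satisfy }g(q_1)+g(q_2)\ge\theta\}.
\]
By Lemma~\ref{lem:tests}(a), different admissible tests have different symbols, so this is well defined.

The \emph{deviation} of $i_0$ is as follows. She chooses her question uniformly at random. At each live $(\ell,h)$ she enters the rows and indices of the points $y_1,y_2$ given by Lemma~\ref{lem:tests}(b) for $x_h$. In all other slots she enters $o$. All the states she uses are valid and lie in $\cL$.

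Now sample all actions, with $i_0$ deviating. Let $t_i$ be the question of runner $i$, and let $A_h$ be the set of runners other than $i_0$ whose actions lie in $\cA_h$. Call a runner other than $i_0$ \emph{exceptional} at scale $\ell$ if her action lies in $U_\ell\triangle Y_\ell$.

\begin{lemma}\label{lem:events}
With probability at least $1-1/m$, all of the following hold.
\begin{enumerate}[label=(E\arabic*),nosep]
\item More than half of the scales are good, and each good scale has at most $\zeta K$ exceptional runners.
\item The action of $i_0$ is caught neither by $T^0$ nor by any trapper at any scale.
\item Let $i\ne i_0$ be a runner with a light question, let $(c,t_j,f)$ be a row of a runner $j\ne i$, and let $(c,F)\in\cL$. If $f(t_i)=F(t_j,t_i)$, then $f=F(t_j,\cdot)$.
\item At every scale, if $h$ is reachable but not live, then $|A_h|\le3K/4$. If $h$ is live, then $|A_h|=(1\pm\zeta)M_h$, and every point $q$ is named by $2M_h(x_h(q)\pm3\zeta)$ of the slots of $A_h$ at $(\ell,h)$.
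\item At every scale and live $h$, consider any subset of $A_h$ whose first rows at $(\ell,h)$ pairwise agree and belong to no popular state. It has fewer than $M_h/5$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
(E1) No trapper is diligent with probability at most $e^{-\lambda}\le m^{-4}$. Otherwise Lemma~\ref{lem:trap}(b) applies. Condition on the trappers' actions, and take $C_0$ so large that $\zeta K\ge36(\kappa+1)$. Then a good scale has more than $\zeta K$ exceptional runners with probability at most $2^{-\zeta K}$.

(E2) By Lemma~\ref{lem:rows}(b), a fixed basic trap catches $i_0$ with probability at most $\gamma+BsD/k\le2\gamma$. At most $m^{m+2}+1$ basic traps are involved, and they are independent of her question. So (E2) fails with probability at most $m^{-2}$.

(E3) Condition on the action of $j$. If $f\ne F(t_j,\cdot)$, then fewer than $D$ values of $t_i$ satisfy the equation. Each light value has probability $O_m(1/k)$. A union bound over $O_m(1)$ choices gives failure probability $o(1)$.

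(E4) For a live $h$, partition the points into at most $1/\zeta+1$ groups, each being a single point or having mass at most $2\zeta$. Apply the Chernoff bounds to $|A_h|$ with error $\zeta M_h$, and to the number of slots naming each group with error $2\zeta M_h$. For a history that is not live, apply them to $|A_h|$ with error $K/4$. Each bound fails with probability $e^{-\Omega(\zeta^2K)}$.

(E5) Let $\cC_0$ be the set of rows that belong to no popular state. For $\cC\subseteq\cC_0$, let $\psi(\cC)$ be the expected number of runners in $A_h$ whose first row at $(\ell,h)$ lies in $\cC$. The \emph{core} of $\cC$ consists of the rows $\alpha\in\cC$ such that the rows of $\cC$ disagreeing with $\alpha$ have $\psi$-measure below $10^{-6}M_h$.

Every core has measure below $M_h/100$. Otherwise two samples from $\psi$, conditioned on the core, agree with probability at least $1-10^{-4}$, and each question has probability $o(1/D)$. Lemma~\ref{lem:rows}(c) then gives a state whose rows in $\cC_0$ have measure at least $M_h/200\ge1$. That state is popular, contradicting the definition of $\cC_0$.

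Let $Q$ be a subset as in (E5), and start with $\cC=\cC_0$. While some member of $Q$ has her row outside the core of $\cC$, select her and delete from $\cC$ all rows that disagree with hers. The rows of $Q$ always stay in $\cC$, and each step lowers $\psi(\cC)$ by at least $10^{-6}M_h$. So after at most $10^6$ steps, all rows of $Q$ lie in a core that is determined by the actions of the selected runners.

Fix a sequence of at most $10^6$ runners and condition on their actions. Except with probability $2^{-M_h/10}$, fewer than $M_h/10$ other runners of $A_h$ have their first row in the resulting core. There are $m^{O(1)}$ sequences, and $M_h/10+10^6\le M_h/5$.

Finally, the number of pairs $(\ell,h)$ is $m^{O(1)}$, with an exponent independent of $C_0$. For large $C_0$, a union bound shows that (E4) and (E5) fail with probability at most $m^{-2}$.
\end{proof}

\begin{lemma}\label{lem:run}
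If (E1)--(E5) hold, then $i_0$ wins.
\end{lemma}

\begin{proof}
By (E1), it suffices to show that $i_0$ is in the output at every good scale $\ell$. We prove the following invariant at the start of every round:
\begin{quote}
$h$ is reachable, $i_0\in A$, and every other runner who is not exceptional lies in $A$ if and only if she lies in $A_h$.
\end{quote}
We also show that $i_0$ survives the round. The invariant holds initially by (E2) and the definition of exceptional runners. Suppose that it holds and that $|A|>K$. Then $h$ is live, since otherwise $|A|\le3K/4+\zeta K+1\le K$. Call the non-exceptional members of $A_h$ \emph{regular}.

\begin{enumerate}[label=\textit{Step \arabic*.},wide]
\item \emph{Averages are accurate.} Each of $A$ and $A_h$ consists of the regular runners and at most $\zeta K+1\le3\zeta M_h$ others. Let $g$ be a function on the points and $\bot$ that is bounded by $w^2$ in absolute value and constant outside $2w+1$ points. Evaluate $g$ on the names of the regular runners' slots, and give the other slots of $A$ arbitrary values in $[-w^2,w^2]$. By (E4), the average over the $2|A|$ slots is $g(x_h)\pm O(\zeta w^3)$. We choose $\zeta$ so that this error is at most $0.01$.

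\item \emph{Coordinates are correct.} Let $Q$ be any cluster. It has at least $M_h/5$ regular members, and more than $|Q|/2+1$ of them. By (E5), one of them has a first row belonging to a popular state $v$. This state is valid because her action is not caught by $T^0$. By (E3), the first rows of all regular members of $Q$ are rows of $v$.

Consider a slot of a regular runner or of $i_0$. If it names a point in the segment of $v$ or of a neighbor of $v$, then its row is linked to the first rows of all regular members of $Q$. Conversely, suppose that its row is linked to the first row of a regular member other than its owner. By (E3), it is a row of a variant of $v$. This variant lies in $\cL$, so it is valid, and hence it is $v$ or a neighbor of $v$.

Thus the filter gives each such slot the true position of its name relative to $(v,0)$ if the name lies in one of these segments, and $\bot$ otherwise. Since $v$ is not an end, each $p\in[-w,W+w]$ is the position of a point. All real points within distance $w$ of it lie in these segments. So $d_p$ and all four tests are evaluated correctly on these slots. For $\home$ this is true even without a cluster, because $\sigma\in\cL$. Also, $p$ is early exactly when $v=\sigma$ and $p\le20$, which is the condition checked by the filter.

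\item \emph{The chosen test is admissible.} Define $V$ and $p^*$ from $x_h$. If there is a cluster, Steps 1 and 2 give $\hat V=d_p(x_h)\pm0.01$. So if $V>3500$, the filter chooses $\home$, which is admissible.

Suppose that $V\le3500$. By Lemma~\ref{lem:tests}(a) and Step 1, at least $0.96|A|$ runners are regular and have a first slot naming a point within distance $1000$ of $p^*$. These points meet at most two segments, so a cluster exists. Every cluster contains one of these runners, so the position of $p^*$ lies in $[-w,W+w]$. It follows that $\hat V=V\pm0.01$ and that $p$ is a center. The rule of the filter therefore selects an admissible test $g$.

\item \emph{The invariant is preserved.} By Lemma~\ref{lem:tests}(b) and Step 1, the value of $i_0$ is at least $2g(x_h)+3\ge\theta$, so she stays. If another round follows, the extended history $h'$ is reachable. By Step 2, a regular runner stays exactly when her action lies in $\cA_{h'}$. \qedhere
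\end{enumerate}
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Instances of size bounded in terms of $m$ are solved directly. For the others, build the game of Section~\ref{sec:game}. Given a mixed profile, list its popular states by Lemma~\ref{lem:popular}. If one of them is an end, Lemma~\ref{lem:line} gives a solution.

Suppose that none is an end. If $\lambda<\kappa/e^2$, then every trapper has a deviation that wins with probability at least $1-1/m$, by Lemma~\ref{lem:trap}(a). Otherwise every runner has one, by Lemmas~\ref{lem:events} and~\ref{lem:run}. Each team has at least $m/3$ members and at most $2K$ winners, so each team has a member whose expected payoff is at most $6K/m$. Some player therefore has regret at least
\[
1-\frac{6K+1}{m}>1-\frac{C\ln m}{m},\qquad\text{where }C=7C_0 .
\]
So the profile is not a $(1-C\ln m/m)$-approximate Nash equilibrium.
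\end{proof}

\begin{corollary}\label{cor:main}
Assume PPAD-ETH. There is a constant $b$ such that, for every fixed $m\ge m_0$, no deterministic algorithm finds a $(1-C\ln m/m)$-approximate Nash equilibrium of $m$-player win-lose games in time $N^{\log N/(\log\log N)^b}$. Consequently, for all large $m$,
\[
1-\frac{C\ln m}{m}\ \le\ \epsilon_m\ \le\ 1-\frac{1.58}{m}.
\]
\end{corollary}

\begin{proof}
Take $b=a+3$, where $a$ is the constant in PPAD-ETH. Since $\log N=\Theta_m(\sqrt n\log n)$, such an algorithm would solve \EOL{} in time $2^{O_m(n/\log^{a+1}n)}$. The upper bound on $\epsilon_m$ is from \cite{TDF}.
\end{proof}

The bound on $\epsilon_m$ needs less than PPAD-ETH. It holds as soon as \EOL{} cannot be solved in time $2^{O(\sqrt n\log n)}$.

\section{Discussion}\label{sec:disc}

We leave three problems open.

\begin{enumerate}
\item Decide whether $1-\epsilon_m$ has order $1/m$, order $(\log m)/m$, or an order in between.
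\end{enumerate}
Our filter must stop with $\Theta(\log m)$ runners left, because a smaller sample can mislead it with probability larger than $1/m$. We do not know whether an algorithm can exploit the same effect.

\begin{enumerate}[resume]
\item Obtain comparable bounds for two or three players.
\end{enumerate}
The filter estimates a distribution from many independent actions. A game with few players offers only one or two samples, so a different idea is needed to approach the guarantees of \cite{TS,DFM,LL}.

\begin{enumerate}[resume]
\item Reduce the constants $C$ and $m_0$.
\end{enumerate}
We chose them to keep the proof short. A more economical set of tests might give hard games with a moderate number of players, in the spirit of the benchmark sought in \cite{CDHLL}.

\end{document}
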